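\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ex}{\mathrm{ex}}

\title{Every graph of minimum degree five has a total dominating set\\ with at most $4/11$ of its vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomass\'e and Yeo conjectured in 2007 that a graph of order $n$ and minimum degree at least five has total domination number at most $4n/11$. We confirm this by showing that every $5$-uniform hypergraph with $n$ vertices and $m$ edges has a transversal of size at most $(9n+7m)/44$. The same inequality shows that the Tuza constant $c_5$ equals $3/16$.
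\end{abstract}

\section{Introduction}

A set of vertices of a finite simple graph $G$ is \emph{total dominating} if it meets the open neighborhood of every vertex. The least size of such a set is the \emph{total domination number} $\gamma_t(G)$, first studied by Cockayne, Dawes, and Hedetniemi~\cite{CDH}. Similarly, the \emph{transversal number} $\tau(H)$ of a hypergraph $H$ is the least size of a \emph{transversal}, a set of vertices meeting all edges.

A basic problem of the subject is to find the best bound on $\gamma_t(G)$ in terms of the order $n$ and the minimum degree $\delta$. For $\delta\ge3$ the answer is $n/2$, by results of Tuza~\cite{Tuza} and of Chv\'atal and McDiarmid~\cite{CM}; see also~\cite{Arch}. For cubic graphs, Kwon, Park, and Sano~\cite{KPS} recently strengthened this bound by finding four total dominating sets that use each vertex twice. For $\delta\ge4$ the answer is $3n/7$, as shown by Thomass\'e and Yeo~\cite{TY}, who also proposed the next value.

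\begin{conjecture}[\cite{TY}]\label{conj}
If $G$ has order $n$ and minimum degree at least five, then $\gamma_t(G)\le 4n/11$.
\end{conjecture}

Dorfling and Henning~\cite{DH} obtained the bound $17n/44$. Eustis, Henning, and Yeo~\cite{EHY} improved it to $2453n/6500\approx(\frac4{11}+\frac1{72})n$, which to our knowledge is the best earlier bound. Henning and Yeo~\cite{HY} reached $4n/11$ under the stronger hypothesis $\delta\ge6$.

A related problem, due to Tuza~\cite{Tuza}, asks for the least constant $c_k$ such that $\tau(H)\le c_k(n+m)$ for all $k$-uniform hypergraphs $H$ with $n$ vertices and $m$ edges. The value has been known only for $k\le4$; for $k=5$, the bounds $3/16\le c_5\le5/22$ are recorded in~\cite{LW}. One inequality settles both the conjecture and the case $k=5$.

\begin{theorem}\label{thm:main}
Every $5$-uniform hypergraph $H$ with $n$ vertices and $m$ edges satisfies
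\[44\,\tau(H)\le 9n+7m.\]
\end{theorem}

\begin{corollary}\label{cor:td}
Conjecture~\ref{conj} is true.
\end{corollary}

\begin{corollary}\label{cor:tuza}
$c_5=3/16$.
\end{corollary}

These bounds are sharp. Let $H_{11}$ have vertex set $\mathbb Z_{11}$ and the translates of $\{1,3,4,5,9\}$ as edges. Two vertices lie in exactly two common edges, and two edges share exactly two vertices. So three vertices meet at most ten edges, and $\tau(H_{11})\ge4$. The same argument applies to the dual, so the incidence graph of $H_{11}$ is a $5$-regular graph of order $22$ with $\gamma_t\ge8$. Deleting a vertex and its edges from $H_{11}$ leaves a hypergraph with $n=10$, $m=6$ and $\tau\ge3$.

The proof is a potential argument on critical hypergraphs, in the spirit of Kostochka and Yancey~\cite{KY}. It uses the familiar reduction that merges two edges into one (see~\cite{CM,TY}). The idea of combining Hall's theorem with criticality, and of testing a component by attaching two new edges to it, also appears in Campbell's recent work~\cite{Cam} on $4$-uniform hypergraphs. The main additional tool here is an edge labeling that corrects the potential on a few dense configurations.

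\section{Preliminaries}

\subsection{Basic observations}

From now on, hypergraphs are $5$-uniform and have no isolated vertices. Repeated edges are allowed, and we identify a hypergraph with its collection of edges. We write $n$, $m$, $\tau$, $\Delta$ for the order, size, transversal number and maximum degree, and $n_i$ for the number of vertices of degree $i$. A \emph{leaf} is a vertex of degree one. In a transversal, a leaf can be replaced by any vertex of its edge. We obtain $H-v$ by deleting the set $E(v)$ of edges containing $v$. The vertices other than $v$ that disappear are \emph{lost}.

A hypergraph is \emph{critical} if deleting any edge decreases $\tau$. For each $k\le\tau(H)$, some critical subhypergraph of $H$ has transversal number $k$. A \emph{core} is a nonempty connected critical hypergraph. Every vertex $v$ of a core $H$ lies in a minimum transversal, and $\tau(H-v)=\tau(H)-1$.

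Let $\C$ be a family of vertex-disjoint cores in $H$. We also write $\C$ for their union. Its \emph{neighbors} are the other edges that meet $V(\C)$, and they form the set $N(\C)$. This applies in particular to a single edge. We say that $\C$ \emph{absorbs} a set of edges if some minimum transversal of $\C$ meets them all. Thus a core absorbs any one of its neighbors. We use two simple facts.
\begin{itemize}
\item[(C1)] Let $Z$ be a set of at least two edges with a common vertex outside a core $C$. If $C$ absorbs every proper subset of $Z$ but not $Z$, then $C\cup Z$ is a core with transversal number $\tau(C)+1$.
\item[(C2)] In a core $H$ with $m\ge2$, no vertex $u$ lies in an edge $e$ and in all neighbors of $e$.
\end{itemize}
For (C2), take a neighbor $g$ of $e$ and a minimum transversal of $H-g$. Replacing one of its vertices in $e$ by $u$ would give a transversal of $H$.

A nonempty family $\C$ in a core $H$ is \emph{detachable} if its members are components of a subhypergraph with transversal number $\tau(H)-1$. A core is \emph{flexible} if any two of its vertices lie in a common minimum transversal. The next lemma is a version of Tarsi's lemma~\cite{AL}; compare~\cite[Lemma~2]{Cam}.

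\begin{lemma}\label{lem:hall}
A detachable family $\C$ does not absorb $N(\C)$. If $i$ of its members are flexible, then $|N(\C)|\ge|\C|+i+1$.
\end{lemma}

\begin{proof}
Let $G$ be the subhypergraph in the definition. Since $H$ is connected, there is an edge $y\in N(\C)$. A minimum transversal $S$ of $H-y$ has size $\tau(G)$, so it meets each component of $G$ in a minimum transversal. If $\C$ absorbed $N(\C)$, then changing $S$ on $V(\C)$ would give a transversal of $H$ of size $\tau(H)-1$.

Give flexible members capacity two and the others capacity one, and let $\kappa$ denote total capacity. Suppose that $\C$ is minimal with $|N(\C)|\le\kappa(\C)$. For $A\subseteq N(\C)$, let $\mathcal A$ consist of the members that meet an edge of $A$. Then $|A|\le|N(\C)|-|N(\C\setminus\mathcal A)|\le\kappa(\mathcal A)$. By Hall's theorem $\C$ absorbs $N(\C)$, a contradiction.
\end{proof}

To \emph{decompose} a core $H$ at a vertex $v$, choose a critical $K\subseteq H-v$ with $\tau(K)=\tau(H)-1$. We denote its components by $C_1,\dots,C_j$, and put $Y=H\setminus K$ and $X=Y\setminus E(v)$. Lemma~\ref{lem:hall} gives $j\le|Y|-1$. By induction, every core satisfies
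\begin{equation}\label{eq:gallai}
m\ge2\tau-1,
\end{equation}
which is a theorem of Stehl\'ik~\cite{Ste}.

\subsection{Two special cases}

A hypergraph is \emph{linear} if any two edges share at most one vertex.

\begin{lemma}\label{lem:linear}
Every linear core with $\Delta\le3$ and $m\ge2$ satisfies $5n+14m\ge47\tau$.
\end{lemma}

\begin{proof}
Put $\varphi=5n+14m-47\tau$, and take a counterexample with fewest edges. Two, three and five edges span at least $9$, $12$ and $15$ vertices respectively, so~\eqref{eq:gallai} gives $m\ge7$. It suffices to show that $n_3\le n_1$. Indeed, then $n\ge5m/2$, and~\eqref{eq:gallai} gives $\varphi\ge0$ (for $m=7$ use $n\ge18$).

Decompose at a vertex $v$. Suppose that $s$ of the $C_i$ are single edges and that $r$ vertices are lost. A single edge has $\varphi=-8$, so
\begin{equation}\label{eq:lin}
0>\varphi\ge14|Y|-42+5r-8s,\qquad s\le|Y|-1.
\end{equation}
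Suppose that $v$ is a non-leaf in an edge with three leaves. Then $r\ge3$, so~\eqref{eq:lin} forces $s=|Y|-1\le2$ and $m\le5$. Hence every edge has at most two leaves, and so at least three neighbors.

Now let $v$ have degree three. If $|Y|\ge5$, then~\eqref{eq:lin} forces $|Y|=5$, $s=4$ and $r=0$. This is impossible, as an edge of $X$ meets each of the four single edges at most once. So either $|Y|=3$ and $s\ge1$, or $|Y|=4$ and $s\ge2$. In the first case let $v$ send charge $1$ to one of these single edges. In the second let it send $1/2$ to each of two of them.

A recipient has three or four neighbors, and all but at most one contain $v$. By linearity, an edge with three neighbors receives at most $3/2$ and has two leaves. An edge with four neighbors receives at most $1/2$ and has a leaf. Thus $n_3\le n_1$.
\end{proof}

\begin{lemma}\label{lem:15}
Let $H$ be $4$-regular with $n=15$ and $m=12$. Assume that two vertices lie in at most two common edges, and that two edges share at most three vertices. Then $\tau(H)\le4$.
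\end{lemma}

\begin{proof}
Let $M$ be the vertex-edge incidence matrix. If any two vertices lay in a common edge, then $MM^T=3I+J+A$, where $J$ is the all-ones matrix and $A$ is the adjacency matrix of a $2$-regular graph. This matrix is positive definite of order $15$, whereas $M$ has rank at most $12$. So there are vertices $v,v'$ for which $Y=E(v)$ and $Y'=E(v')$ are disjoint.

Suppose that $\tau(H)\ge5$. The four remaining edges span at most $13$ vertices and have transversal number at least three. By~\eqref{eq:gallai}, they consist of an isolated edge $e$ and three edges on eight vertices with no common vertex. Two of these three share a set $P$ of three vertices, and the third edge $x$ is disjoint from $P$. Call $e$, $P$, $x$ the \emph{parts}. They have $15$, $6$ and $11$ incidences with $Y\cup Y'$. Every edge of $Y\cup Y'$ meets at least two parts. A set with one vertex from each part cannot meet all edges of $Y$, or all edges of $Y'$.

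Call a vertex of a part \emph{$Y$-double} if it lies in two edges of $Y$. Then the other two edges of $Y$ both miss one of the other two parts. Suppose that $e$ or $P$ contains at least three $Y$-double vertices. They determine distinct pairs of edges, so the complementary pairs form a connected graph, and all miss the same part $R$. Hence either $Y$ misses $R$, or there are exactly three such vertices and they lie in the only edge of $Y$ meeting $R$. In both cases $Y$ has at most one incidence with $R$. The same holds for $Y'$.

Every vertex of $e$ is $Y$-double or $Y'$-double, so we may assume that $k\ge3$ of them are $Y$-double. Suppose that an edge $w\in Y$ meets the corresponding part $R$. Then $Y$ has eight incidences with $e$, one with $R$ and seven with the third part. So $R=P$, and $x$ contains a $Y$-double vertex. This is impossible, since $w$ misses $x$ and meets both $e$ and $P$.

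Thus $Y$ misses $R$. One vertex of $x$ lies in three edges of $Y\cup Y'$, hence in an edge of $Y$, so $R=P$. Now all three vertices of $P$ are $Y'$-double. But $Y'$ has $10-k\ge5$ incidences with $e$ and $k\ge3$ with $x$, a contradiction.
\end{proof}

\subsection{Labelings}\label{sec:lab}

A \emph{triangle} $(e_1,e_2,x)$ consists of two \emph{sides} $e_1,e_2$ with $|e_1\cap e_2|=3$ and a \emph{base} $x$ that contains $e_1\triangle e_2$ and misses $e_1\cap e_2$. The fifth vertex of $x$ is the \emph{tip}. It is the only vertex of the triangle that can be a leaf. A \emph{knot} $(e_1,e_2,x,y)$ consists of a triangle and a fourth edge $y$ with $|y\cap(e_1\triangle e_2)|\ge3$, where none of the four edges has a leaf.

Let $d\in\{1,2\}$, and let $\pi(e)$ be the number of leaves in $e$. A \emph{$d$-labeling} is an integer function $\ell$ on the edges such that
\begin{itemize}
\item[(L1)] $\ell(e)\ge-d\min\{\pi(e),2\}$ for every edge $e$;
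\item[(L2)] $\ell(x)+\max\{\ell(e_1),\ell(e_2)\}\ge0$ for every triangle $(e_1,e_2,x)$;
\item[(L3)] every knot contains an edge with a positive label.
\end{itemize}
We will often delete edges and add new ones, always without increasing the degree of an old vertex. Retained edges keep their labels unless stated otherwise, and the conditions involving only these edges remain true. The conditions involving one new or relabeled edge $f$ hold in each of the following cases:
\[
\begin{array}{ll}
\ell(f)\ge d; & \ell(f)\ge-d,\ f\text{ has a leaf and is not a base};\\
\ell(f)\ge0,\ f\text{ has a leaf};\qquad & \ell(f)\ge-2d,\ f\text{ has two leaves}.
\end{array}
\]
Let $\ell(H)$ be the sum of the labels, and define
\[
\omega(H)=\alpha n+\beta m+\ell(H),\qquad \Phi(H)=\omega(H)-\Lambda\tau(H),\qquad \ex(H)=\Phi(H)+c,
\]
where $(\alpha,\beta,\Lambda,c)=(3,7,25,5)$ for $d=1$ and $(\alpha,\beta,\Lambda,c)=(7,9,43,3)$ for $d=2$. In both cases
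\[
\alpha=4d-1,\qquad \beta-c=\alpha-1,\qquad \Lambda=3\alpha+2\beta+2d,\qquad 5\alpha+\beta-2d=\Lambda-c.
\]
By (L1), deleting edges decreases $\omega$ by at least $\beta$ for each edge, plus $\alpha-d$ for each leaf and $\alpha$ for each other vertex that disappears.

For $d=1$, a core is \emph{exceptional} if it is $3$-regular. For $d=2$, it is \emph{exceptional} if it is $3$-regular, $(n,m,\tau)=(10,6,3)$, and no two vertices lie in the same three edges. Such a core has $\Phi\ge-5$. It is also flexible: two vertices miss at most two edges, and these intersect because they lie within the other eight vertices.

\section{Proof of Theorem~\ref{thm:main}}

\begin{theorem}\label{thm:core}
Let $d\in\{1,2\}$, and let $H$ be a $d$-labeled core with $\Delta\le d+2$. Then $\ex(H)\ge-d$ if $H$ is exceptional, and $\ex(H)\ge0$ otherwise.
\end{theorem}

We prove this first for $d=1$ and then for $d=2$, with the common steps written once. In Sections~\ref{sec:red}--\ref{sec:d2}, $H$ is a counterexample with fewest edges. In particular $\ex(H)<0$. All auxiliary hypergraphs have maximum degree at most $d+2$.

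\subsection{Reductions}\label{sec:red}

\begin{lemma}\label{lem:few}
Let $G$ be labeled with $m(G)<m(H)$. Let $K\subseteq G$ be critical with at most $1+|G\setminus K|$ components. Unless $G$ is an exceptional core, $\omega(G)\ge\Lambda\tau(K)-c$.
\end{lemma}

\begin{proof}
Put $i=|G\setminus K|$. If $i=0$, use the minimality of $H$. Otherwise minimality gives $\omega(G)-\Lambda\tau(K)\ge i\beta-(i+1)(c+d)\ge-c$, since $\beta-c-d\ge d$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $G=C\cup\{x,y\}$ be labeled, where the core $C$ meets $x$ and $y$ but does not absorb $\{x,y\}$. If $m(G)<m(H)$ and $V(G)\ne V(C)$, then $\omega(G)\ge\Lambda(\tau(C)+1)-c$.
\end{lemma}

\begin{proof}
Take a critical $K\subseteq G$ with $\tau(K)=\tau(C)+1$. It contains $x$ and $y$. If $K=G$, it is connected. Otherwise $\tau(K\setminus\{x,y\})=\tau(C)-1$. By Lemma~\ref{lem:hall} in $C$, at most $|G\setminus K|-1$ components of $K$ contain neither $x$ nor $y$. As $G$ is not $3$-regular, Lemma~\ref{lem:few} applies.
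\end{proof}

Let $C\subset H$ be a core. A \emph{$(p,q)$-conflict} in $C$ is a pair of sets $A,B\subseteq V(C)$ of sizes $p,q$, each of whose vertices lies in a neighbor of $C$, such that no minimum transversal of $C$ meets both. The two sets are necessarily disjoint.

\begin{lemma}\label{lem:conf}
Let $C\subset H$ be a core with $m(C)+2<m(H)$.
\begin{enumerate}
\item[\textup{(i)}] If $C$ has a $(p,q)$-conflict, where $(p,q)$ is one of $(2,2)$, $(3,2)$, $(4,2)$, $(4,3)$, $(5,3)$, then $\ex(C)\ge d(p+q-3)$.
\item[\textup{(ii)}] Suppose that $C$ has at least three neighbors and absorbs no two of them. If each has at most four vertices in $C$, and together they have $t\ge4$, then $\ex(C)\ge d\min\{t-3,6\}$.
\item[\textup{(iii)}] If $(A,B)$ is a $(3,1)$-conflict and $A$ lies in a neighbor $x$ without leaves, then $\ex(C)+\ell(x)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a $(p,q)$-conflict $(A,B)$ with $p\ge q$, complete $B$ to an edge $g$ with $5-q$ new vertices. Complete $A$ to an edge $f$ with $5-p$ of these vertices. Then $g$ has $p-q$ leaves. We apply Lemma~\ref{lem:two} to $C\cup\{f,g\}$.

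For (i), put $\ell(f)=d$ and $\ell(g)=-d(p-q)$. Every triangle or knot containing $g$ contains $f$, so this is a labeling. We obtain $\ex(C)\ge(q-2)\alpha+d(p-q+1)$. This proves (i), and in fact gives $5d$ for $(4,3)$ and $6d$ for $(5,3)$.

For (ii), the neighbors meet $C$ in disjoint sets, and any division of these sets into two groups gives a conflict. If $t\le6$, one group can be chosen with exactly two vertices. If $t\ge7$, one can be chosen with three or four. This yields a $(4,3)$-conflict, and a $(5,3)$-conflict when $t\ge9$.

For (iii), put $\ell(f)=\ell(x)$ and $\ell(g)=-2d$. Neither edge lies in a triangle. If $f$ is the fourth edge of a knot, then replacing it by $x$ gives a knot of $H$. So this is a labeling, and $\ex(C)+\ell(x)\ge4d-\alpha=1$.
\end{proof}

We next describe a contraction. Let $H'$ be a labeled core with $m(H')\le m(H)$. Let $\C$ be a family of $j\ge1$ vertex-disjoint cores in $H'$ that has exactly $j+1$ neighbors and absorbs any $j$ of them. Let $\Pi$ be the number of leaves in these neighbors, and let $F$ be the set of their non-leaves outside $V(\C)$. Assume that $\rho=|F|\ge1$.

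Form $G$ by deleting $\C$ and $N(\C)$ and adding an edge $f$. This edge consists of any $\min\{\rho,5\}$ vertices of $F$, completed by new vertices. Its label is $d$, $0$ or $-2d$ according as $\rho\ge5$, $\rho=4$ or $\rho\le3$. Put $\theta=\alpha\max\{5-\rho,0\}+\ell(f)$. Let $\varepsilon=d$ if $G$ is an exceptional core, which requires $\rho\ge5$, and let $\varepsilon=0$ otherwise.

\begin{lemma}\label{lem:contract}
We have $\omega(G)\ge\Lambda(\tau(H')-\tau(\C))-c-\varepsilon$, and
\begin{equation}\label{eq:contract}
\ex(H')\ge\sum_{C\in\C}\ex(C)+j(\alpha-1)+(\alpha-d)\Pi-\theta-\varepsilon.
\end{equation}
Both bounds also hold for any other valid label of $f$.
\end{lemma}

\begin{proof}
Some minimum transversal of $G$ meets $F$, hence an edge of $N(\C)$, and $\C$ absorbs the others. So $G$ has a critical subhypergraph $K$ with $\tau(K)=\tau(H')-\tau(\C)$. As $H'$ is critical, $f\in K$. Thus $(K-f)\cup\C$ has transversal number $\tau(H')-1$.

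Let $\K$ be the family of components of $K$ not containing $f$. Then $\C\cup\K$ is detachable in $H'$, and its neighbors lie in $N(\C)\cup(G\setminus K)$. Lemma~\ref{lem:hall} gives $|\K|\le|G\setminus K|$, and the first bound follows from Lemma~\ref{lem:few} and minimality. For the second, note that $\omega(H')-\omega(G)\ge\omega(\C)+j\beta+(\alpha-d)\Pi-\theta$.
\end{proof}

A detachable family $\C$ in $H$ is \emph{tight} if $|N(\C)|=|\C|+1$, some non-leaf of $H$ lies outside $V(\C)$, and $H$ does not consist of one member of $\C$ and two further edges.

\begin{lemma}\label{lem:tight}
$H$ has no tight family.
\end{lemma}

\begin{proof}
Let $\C$ be a minimal tight family, with $j$ members. By Lemma~\ref{lem:hall} and Hall's theorem, it absorbs any $j$ neighbors. Also $\rho\ge1$, as $H$ is connected. No member is exceptional: for $d=1$ because $\Delta\le3$, and for $d=2$ by Lemma~\ref{lem:hall}. So all members have $\ex\ge0$. Now~\eqref{eq:contract} gives $\ex(H)\ge0$ if $\rho\ge5$, or if $j\ge2$ and $\rho\ge3$.

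Suppose that $j\ge2$ and $\rho\le2$. By minimality, each nonempty proper subfamily $\C'$ has at least $|\C'|+2$ neighbors. Hence each member has at least three neighbors, and each neighbor meets at least two members. No member absorbs two edges, since by Hall's theorem the other members would absorb the rest. Let $t_C$ count the incidences of $N(\C)$ with $V(C)$. Then
\[\Pi+\sum_{C\in\C}(t_C-3)\ge2j+5-\rho\min\{j+1,4\}\ge9-3\rho.\]
Lemma~\ref{lem:conf}(ii) gives $\sum\ex(C)+d\Pi\ge d(9-3\rho)$. On the other hand, $\theta-2(\alpha-1)$ equals $6d$ for $\rho=1$ and $2d+1$ for $\rho=2$. Again $\ex(H)\ge0$.

So $\C=\{C\}$, with neighbors $x,y$. Put $G'=C\cup\{x,y\}$. Then
\begin{equation}\label{eq:glue}
\omega(H)=\omega(G')+\omega(G)-(5\alpha+\beta+\ell(f)).
\end{equation}
If $\rho\le3$, the last bracket is $\Lambda-c$, and Lemmas~\ref{lem:two} and~\ref{lem:contract} give $\ex(H)\ge0$.

Finally let $\rho=4$. Since~\eqref{eq:contract} gives $\ex(H)\ge\ex(C)+(\alpha-d)\Pi-1$, we have $\Pi=0$, and $C$ has no $(2,2)$-conflict. So we may assume that $F\subset x$. If $|y\cap F|\le2$, then $x$ has two leaves in $G'$. Relabeling it by $-2d$ improves Lemma~\ref{lem:two} by $2d$, and~\eqref{eq:glue} gives $\ex(H)\ge0$. So $|y\cap F|\ge3$. A positive label on $x$ or $y$ would improve~\eqref{eq:contract} by one, so both labels are zero. Then $\ell(f)=-1$ is valid. Indeed, if $(e_1,e_2,f)$ is a triangle, then $(e_1,e_2,x,y)$ is a knot of $H$, and so a side has a positive label. With this label,~\eqref{eq:contract} gives $\ex(H)\ge0$.
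\end{proof}

\begin{lemma}\label{lem:struct}
The following hold in $H$.
\begin{enumerate}
\item[\textup{(i)}] Two edges share at most three vertices.
\item[\textup{(ii)}] $\Delta\ge3$ and $m\ge2\tau$. A decomposition at a vertex of degree at least three has $j\le|Y|-2$.
\item[\textup{(iii)}] If an edge has exactly two neighbors, they are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|x\cap y|=4$. Form $G$ by replacing $x,y$ with an edge $f$ of label zero, consisting of $x\cap y$ and a new leaf. Then $\omega(G)\le\omega(H)$ and $\tau(G)\ge\tau(H)$. Take a critical $K\subseteq G$ with $\tau(K)=\tau(H)$; it contains $f$. By Lemma~\ref{lem:few}, the family $\K$ of its components not containing $f$ has $|\K|>|G\setminus K|$. This family is detachable, with neighbors in $(G\setminus K)\cup\{x,y\}$. It is not tight, so $H=C\cup\{x,y\}$ with $\K=\{C\}$. As before, $C$ is not exceptional. Then $\ex(H)\ge\ex(C)+4\alpha+2\beta-\Lambda\ge0$. This proves (i).

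If $\Delta\le2$, then $2n=5m+n_1$, and~\eqref{eq:gallai} gives
\[\ex(H)\ge(\alpha-d)(m-3)+\tfrac{\alpha}{2}(n_1-1)+\ell(H).\]
By (L1), this is nonnegative if $m=1$, if $m\ge4$, or if $m=3$ and $n_1\ge3$. No core has two edges. If $m=3$ and $n_1=1$, then $H$ is a triangle, and $\ell(H)\ge0$ by (L2). So $\Delta\ge3$. Lemma~\ref{lem:tight} gives $j\le|Y|-2$, and~\eqref{eq:gallai} applied to the $C_i$ gives $m\ge2\tau\ge4$.

For (iii), a common vertex $u$ of the two neighbors of an edge $e$ lies outside $e$ by (C2). Then $e$ is a component of $H-u$ and forms a tight family.
\end{proof}

\subsection{Vertices of degree four}

\begin{lemma}
$\Delta(H)=3$.
\end{lemma}

\begin{proof}
Suppose that $d=2$, and decompose at a vertex $v$ of degree four. Let $i$ of the components be exceptional. Then $j\le|X|+2$ and $j+i\le|X|+3$, so $\Phi(H)\ge9|X|-3j-2i\ge6|X|-8$. A lost vertex would add at least $5$. Since $\Phi(H)\le-4$, we have $X=\emptyset$, and no vertex is lost. So the edges of $Y$ have no leaves, and their labels are nonnegative.

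If $j=1$, then $C_1$ is not exceptional, as it has $16$ incidences with $Y$. This gives $\ex(H)\ge0$. Hence $j=2$, and
\begin{equation}\label{eq:quad}
\ex(C_1)+\ex(C_2)+\ell(Y)\le2.
\end{equation}
Each $C_i$ has at least three neighbors, by Lemma~\ref{lem:tight}. If one component absorbs $A\subseteq Y$, then the other does not absorb $Y\setminus A$. Write $Y=\{x,y,z,w\}$.

\smallskip
\emph{Step 1. It cannot happen that $x$ has at least three vertices in $C_2$ while $y\cup z\cup w$ meets $C_2$ in a single vertex $p$; similarly with $C_1$ and $C_2$ exchanged.}

In this situation $p$ lies in at least two of $y,z,w$, and each of these three edges has at least three vertices in $C_1$. So no minimum transversal of $C_2$ contains $p$ and meets $x$. Lemma~\ref{lem:conf}(iii) gives $\ex(C_2)+\ell(x)\ge1$. By~\eqref{eq:quad}, $C_1$ has no $(3,2)$-conflict, so it absorbs any two of $y,z,w$. By (C1), $C_1\cup\{y,z,w\}$ is a core. Its only vertices outside $C_1$ are $v$ and $p$. It is not exceptional, since every edge containing $p$ contains $v$. Minimality gives $\ex(C_1)+\ell(y)+\ell(z)+\ell(w)\ge43-14-27=2$, contrary to~\eqref{eq:quad}.

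\smallskip
\emph{Step 2. Neither component is exceptional.}

Suppose that $C_2$ is exceptional. Then $\ex(C_1)\le4$. If all four edges meet $C_2$, then $C_1$ absorbs no two of them. It has at least $16-10$ incidences with $Y$, so Lemma~\ref{lem:conf}(ii) gives $\ex(C_1)\ge6$. So one edge, say $w$, misses $C_2$. Then $w$ and $x\cup y\cup z$ meet $C_1$ in a $(4,q)$-conflict. Step~1 excludes $q=1$, and $q\ge2$ gives $\ex(C_1)\ge6$.

\smallskip
By~\eqref{eq:quad} and Lemma~\ref{lem:conf}(i), we now know that
\begin{itemize}
\item[$(*)$] neither component has a $(3,2)$-conflict, and at most one has a $(2,2)$-conflict.
\end{itemize}
For $e\in Y$, put $V_e=e\cap V(C_1)$ and $k_e=|e\cap V(C_2)|=4-|V_e|$. By symmetry, at least as many edges have $k_e\le1$ as have $k_e\ge3$. Let $k_x\ge k_y\ge k_z\ge k_w$, so that $k_z\ge1$.

\smallskip
\emph{Step 3. The sequence $(k_x,k_y,k_z,k_w)$ is $(1,1,1,0)$, $(2,1,1,0)$ or $(1,1,1,1)$. In the last two cases $C_2$ has a $(2,2)$-conflict.}

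If all $k_e=2$, then by $(*)$ one component absorbs every pair. The other absorbs no pair, contrary to $(*)$. So $k_w\le1$ and $k_z\le2$.

Suppose that $k_x\ge3$. By $(*)$, $C_1$ absorbs $\{z,w\}$. So $C_2$ does not absorb $\{x,y\}$, and $k_y=1$. Now $C_1$ absorbs any two of $y,z,w$, so $x$ and $y\cup z\cup w$ meet $C_2$ in a conflict. This contradicts $(*)$ or Step~1.

Hence $k_x\le2$. By $(*)$, $C_1$ absorbs $w$ together with any other edge, so $C_2$ absorbs no two of $x,y,z$. Using $(*)$ again, $k_x+k_y+k_z\le4$. Then $k_y=k_z=1$, so $C_1$ absorbs every pair and $C_2$ absorbs none. The assertion follows.

\smallskip
\emph{Step 4. A smaller core.}

The core $C_1$ does not absorb $w$ together with two of $x,y,z$. So the vertices lying in two of $V_x,V_y,V_z$ form a conflict with $V_w$, and by $(*)$ there is at most one of them. Likewise $|V_w\cap(V_x\cup V_y)|\le1$. Also $|V_w\cap(V_y\cup V_z)|\le1$, where for $|V_x|=2$ we use the conflict in $C_2$. Since $V_w\cap V_y\cap V_z=\emptyset$, we may assume that $V_w\cap V_z=\emptyset$.

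Let $f$ consist of $v$ and four vertices of $V_x\cup V_y$. If $k_x=1$, we can and do choose them outside $V_z$. With a new vertex $v'$, put $z'=V_z\cup\{v,v'\}$. Put $w'=w$ if $k_w=0$, and $w'=V_w\cup\{v,v'\}$ otherwise. By $(*)$ and (C1), $G=C_1\cup\{f,z',w'\}$ is a core with $\tau(G)=\tau(C_1)+1$. It is not $3$-regular. Set $\ell(f)=1$ and $\ell(w')=\ell(w)$. In the three cases of Step~3, set $\ell(z')$ equal to $-2$, $-1$ and $\ell(z)$ respectively.

We check that this is a labeling. Two new edges share at most two vertices, so they are not the two sides of a triangle. A triangle with a new side therefore has a new base, as it must cover $v$ twice. So (L2) needs checking only for the base $z'$ with tip $v'$, when $k_w=0$. The side containing $v$ then meets $V_z$. It must be $f$, we are in the second case, and (L2) holds.

Now consider a knot that contains $z'$ or $w'$ but not $f$. If its triangle has no new edge, replacing the fourth edge by $z$ or $w$ gives a knot of $H$ with the same labels. If its triangle has exactly one new edge, this is the base $w'=w$ with tip $v$. Then $z'$ has a leaf, so the knot is a knot of $H$. If its triangle contains both $z'$ and $w'$, the fourth edge contains $v$ or $v'$ and so is $f$. Thus (L3) holds.

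By minimality, $0\le\ex(G)=\ex(C_1)-1+\ell(z')+\ell(w)$. So $\ex(C_1)+\ell(Y)$ is at least $3$, $2$ and $1$ in the three cases. In the last two, $\ex(C_2)\ge2$. This contradicts~\eqref{eq:quad}.
\end{proof}

\subsection{Vertices of degree three}

Two vertices $v,q$ of degree three are \emph{partners} if they lie in exactly two common edges $e_1,e_2$. Let $x$ be the third edge of $v$ and $y$ the third edge of $q$. By Lemma~\ref{lem:struct}(i), there is a vertex $t\in x\setminus y$ other than $v$.

Suppose that $W=H-v$ is a core and $t\in V(W)$. Let $W'$ be obtained from $W$ by replacing $y$ with $y'=(y\setminus\{q\})\cup\{t\}$. A transversal of $W'$ either is a transversal of $W$, or contains $t$ and becomes a transversal of $H$ when $q$ is added. Hence $\tau(W')\ge\tau(W)$. Since $q$ is a leaf of $W$, each subhypergraph of $W'$ has transversal number at most that of its counterpart in $W$. So $W'$ is a core with $\tau(W')=\tau(W)$ and $n(W')=n(W)-1$.

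Put $\gamma=\ex(H)+\Lambda-\alpha-3\beta$. Thus $\gamma=\Phi(H)+6$ for $d=1$, and $\gamma=\Phi(H)+12$ for $d=2$.

\begin{lemma}\label{lem:three}
Decompose $H$ at a vertex $v$ of degree three.
\begin{enumerate}
\item[\textup{(i)}] $\gamma$ is at least the sum of the following: $(\alpha-1)|X|$; $\alpha-d$ for each lost leaf; $\alpha$ for each other lost vertex; and any amount by which a relabeling decreases $\ell(H-v)$.
\item[\textup{(ii)}] If $v$ has a partner $q$ and $e_1$ has a leaf, then $\gamma\ge2(\alpha-d)$.
\item[\textup{(iii)}] Let $d=1$ and let $v$ have a partner $q$. Let $z\ne y$ be an edge of $H-v$ that is not a base in $H-v$. If $z$ has at most one leaf in $H$ and acquires a new leaf $r\notin x$ in $H-v$, then $\gamma\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
No $C_i$ is $3$-regular, and $j\le|X|+1$. So $\sum\Phi(C_i)\ge-c(|X|+1)$ for every labeling of $H-v$, which gives (i).

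In (ii), the leaf contributes $\alpha-d$ to (i). In (iii), the label of $z$ can be lowered by one. In both cases we need a further $\alpha-d$, which (i) supplies if $X\ne\emptyset$ or a further vertex is lost. Otherwise $W'$ is defined. It is not $3$-regular, as it contains a vertex of $e_1$ with degree at most two. Label $y'$ by $\ell(y)+d$; in (iii), note that $r$ remains a leaf. Then $\omega(W')=\omega(W)-(\alpha-d)$, and we apply minimality to $W'$ in place of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core} for $d=1$]
Lemma~\ref{lem:three}(i) gives $\ex(H)\ge-1$. So $\gamma=0$, and $H$ is not $3$-regular. For each vertex $v$ of degree three, it follows that $W=H-v$ is a core, no vertex is lost, no label of $W$ can be lowered, and $\ex(W)\le0$. Moreover $v$ has no partner, as the last proof would give $\gamma\ge2$. So if two edges share at least two vertices, these vertices have degree two. By Lemma~\ref{lem:struct}(iii), $H$ has no triangle.

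Choose $v$ of degree three in a common edge with a vertex $r$ of smaller degree. Then $r$ becomes a leaf of an edge $z$ of $W$. Its label cannot be lowered, so $z$ already has two leaves in $H$. Hence $z$ has no vertex of degree three. By (C2), in $W$ it has exactly two neighbors $g,h$, each meeting it in one vertex.

Apply Lemma~\ref{lem:contract} to $H'=W$ and $\C=\{z\}$. Here $\rho\ge1$ by (C2), $\rho+\Pi\ge5$ by Lemma~\ref{lem:struct}(i), and $\Pi\ge2(4-\rho)$. We obtain $\ex(W)\ge2+2\Pi-\theta-\varepsilon$. For $\rho=1,2,3,4$ we have $\theta=10,7,4,3$, and for $\rho\ge5$ we have $\theta=1$. So $\ex(W)\ge1$, unless $\Pi=0$ and $G$ is $3$-regular. But the twelve vertices sharing an edge with $v$ have degree at most two in $W$. If $\Pi=0$, we can choose $f$ so that one of them survives in $G$. This contradicts $\ex(W)\le0$.
\end{proof}

\subsection{The case $d=2$}\label{sec:d2}

\begin{proof}[Proof of Theorem~\ref{thm:core} for $d=2$]
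Here $\Delta=3$, $H$ is not exceptional, $\Phi=\Phi(H)\le-4$, and $\gamma\le8$. By Lemma~\ref{lem:three}(i) and (ii),
\begin{itemize}
\item[$(**)$] if an edge with a leaf shares two vertices with another edge, both have degree two.
\end{itemize}
By Lemma~\ref{lem:struct}(iii), it follows that no base has a leaf.

\smallskip
\emph{Step 1. $H$ has no knot.}

Let $(e_1,e_2,x,y)$ be a knot, and put $P=e_1\cap e_2$. By Lemma~\ref{lem:struct}(i), we may write $e_1=P\cup\{u,u'\}$ and $e_2=P\cup\{q,o\}$ with $x\cap y=\{u,u',q\}$. In $H-u$, the vertex $u'$ is lost and $q$ is a leaf of $e_2$. Since $\gamma\le8$, we cannot relabel $e_2$ by $-2$. So $H-u$ has a triangle $(f_1,f_2,e_2)$ with tip $q$, say with $o\in f_2$.

Then $(f_1,f_2,e_2,e_1)$ is a knot of $H$ in which $o$ plays the same role. Repeating the argument gives a knot $(g_1,g_2,f_2,f_1)$ with $o\in g_2$ and $g_2\ne e_2$. The edges containing $o$ are $x,e_2,f_2$, so $g_2=x$. The vertices $u,u',q$ do not lie in $f_2$, so they lie in $g_1$, and $g_1=y$.

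These six edges have vertex set $\{u,u',q,o\}\cup P\cup(f_1\cap f_2)$, and each of the ten vertices lies in three of them. So they form all of $H$, and $\tau\le3$. The three knots have no common edge, so $\ell(H)\ge2$. Hence $\Phi\ge-3$, a contradiction.

\smallskip
Therefore $\ell_1(e)=-\min\{\pi(e),2\}$ is a $1$-labeling of $H$. Let $\Psi=3n+7m+\ell_1(H)-25\tau$ be its potential. Put $D=3n-5m=2n_1+n_2$ and $\sigma=m-2\tau\ge0$. We have
\[3(7n+9m-43\tau)=5(3n+7m-25\tau)+2D+2\sigma.\]
Since $\ell(H)\ge2\ell_1(H)$ and $\ell_1(H)\ge-n_1$, this gives
\begin{equation}\label{eq:psi}
-12\ge3\Phi\ge5\Psi+3n_1+2n_2+2\sigma.
\end{equation}

\emph{Step 2. $\Psi\le-4$.}

Otherwise $3n_1+2n_2+2\sigma\le3$, and $\Psi\ge-3$ reads $m\le2D+25\sigma+6+2\ell_1(H)$. If $n_1=1$, then $n_2=\sigma=0$ and $m\le8$. The edge containing the leaf has eight incidences with at most seven other edges, contrary to $(**)$.

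So $n_1=0$, and $\Phi\le-4$ gives $5m\ge14D+129\sigma+24$. For $(D,\sigma)=(1,0)$ and $(0,1)$, the two bounds force $m=8$ and $m=31$ respectively. Both contradict $3\mid5m+D$. Hence $D=\sigma=0$ and $(n,m,\tau)=(10,6,3)$.

As $H$ is not exceptional, two vertices $u,u'$ lie in the same three edges $x,y,e_1$. Since $\tau=3$, any two vertices lie in a common edge. The other eight vertices have nine incidences with $x,y,e_1$. So one of them, $q$, lies in two of these edges, say $x$ and $y$, and the others lie in exactly one. Let $e_2$ be the third edge of $q$. It contains the three vertices of $e_1\setminus\{u,u'\}$, and its fifth vertex lies in $x$, say. Then $(e_1,e_2,x,y)$ is a knot, contrary to Step~1.

\smallskip
The proof of Lemma~\ref{lem:three} uses only $\Delta=3$, Lemma~\ref{lem:struct}, and Theorem~\ref{thm:core} for smaller cores. The case $d=1$ is proved, so we may apply that lemma to $H$ with the labeling $\ell_1$. We do so for the rest of the proof, and now $\gamma=\Psi+6\le2$.

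An \emph{overlap} is an intersection of two edges that has at least two vertices. By Lemma~\ref{lem:three}(i), deleting a vertex of degree three loses no non-leaf and at most one leaf. So each overlap is either \emph{light}, meaning that all its vertices have degree two, or \emph{heavy}, meaning that any two of its vertices are partners.

\smallskip
\emph{Step 3. An edge containing a leaf or a light overlap of size three contains no heavy overlap.}

The first case is $(**)$. Suppose that $e_1\cap z$ is light of size three, and that $v,q\in e_1$ are partners. Then $z$ has at most one leaf by (C2), and it acquires three leaves outside $x$ in $H-v$. Lemma~\ref{lem:three}(iii) gives $\gamma\ge3$.

\smallskip
\emph{Step 4. $H$ has no heavy overlap of size three and no triangle.}

By Step~3 and Lemma~\ref{lem:struct}(iii), the sides of any triangle meet in a heavy overlap. Suppose that there are $N\ge1$ pairs of edges meeting in a heavy overlap of size three. Each pair has at most one base, by Lemma~\ref{lem:struct}(i), so there are at most $N$ triangles.

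There are $3N$ ways to choose such a pair $e_1,e_2$ and a vertex $r\in e_1\cap e_2$. Let $z$ be the third edge of $r$; then $(r,z)$ determines the choice. So we can choose so that no triangle has base $z$ and tip $r$. Let $v,q$ be the other vertices of $e_1\cap e_2$. Lemma~\ref{lem:three}(iii) gives $\gamma\ge3$, a contradiction.

\smallskip
\emph{Step 5. Every overlap is light.}

Suppose that $v,q$ are partners. In $H-v$ the label of $y$ can be lowered by one. Since $\gamma\le2$, we have $X=\emptyset$, and no vertex is lost. So $W'$ is defined and is not $3$-regular. We show that $y'$ may keep the label $\ell_1(y)$. Applying the case $d=1$ to $W'$ then gives $\gamma\ge\alpha=3$, a contradiction.

Every triangle of $W'$ consists of $y'$ and two old edges $g,h$, where we may assume that $t\notin g$. Suppose that $g$ is a side or has a leaf in $H$. By Steps~3 and~4, the overlaps $g\cap y$ and $g\cap h$ are light. Then $y$ and $h$ are the only neighbors of $g$ in $H$, and they intersect. This contradicts Lemma~\ref{lem:struct}(iii). So $g$ is the base and has label zero, and (L2) holds. If the triangle extended to a knot, its fourth edge would meet $g$ in a heavy overlap of size three. So (L3) holds as well.

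\smallskip
\emph{Step 6. Conclusion.}

Let there be $p$ overlaps of size two and $p'$ of size three. In each overlap keep one vertex, and split each of the others into two leaves. This changes the transversal number of no subhypergraph, so it yields a linear core with $n+p+2p'$ vertices. We have
\[7(7n+9m-43\tau)=5(5n+14m-47\tau)+8D+33\sigma.\]
By Lemma~\ref{lem:linear} and $\ell(H)\ge-2n_1$, we get $-28\ge7\Phi\ge8n_2-25(p+2p')$. As $n_2\ge2p+3p'$, it follows that $9p+26p'\ge28$.

In particular $H$ is not $3$-regular, so $\Psi\ge-5$, and~\eqref{eq:psi} gives $3n_1+2n_2\le13$. Hence $p'\ge1$, $p+p'=2$, $n_2\ge5$ and $n_1+n_2\le6$. Now~\eqref{eq:psi} forces $\Psi=-5$, that is, $\gamma=1$.

Let $|g\cap h|=3$. If $g$ has a leaf, then $n_1=1$, and all vertices of degree two lie in overlaps. So the fifth vertex of $g$ has degree three, and deleting it gives $\gamma\ge2$. Thus $g$, and likewise $h$, has no leaf. One of the seven vertices of $g\cup h$ has degree three, say $v\in g$. In $H-v$ the label of $h$ can be lowered by two. So $\gamma\ge2$, a final contradiction.
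\end{proof}

\subsection{Arbitrary hypergraphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi(H)$ count $2$ for each edge with exactly one leaf and $7$ for each edge with at least two. We prove the stronger statement
\[\Theta(H):=9n+7m-\psi(H)-44\tau\ge0.\]
Let $H$ be a counterexample with fewest edges. Deleting an edge decreases $9n+7m-\psi$ by at least $7$, and by at least $14$ if the edge has a leaf. As $\Theta$ is additive over components, $H$ is a core. A single edge has $\Theta=1$, so $\tau\ge2$.

By minimality, deleting a vertex decreases $9n+7m-\psi$ by less than $44$. This gives $\Delta\le4$ and the following.
\begin{itemize}
\item[(a)] Deleting a vertex of degree four loses no vertex and increases $\psi$ by less than $7$. In particular, such a vertex lies in no edge with a leaf.
\item[(b)] A vertex of degree three lies in at most one edge with a leaf.
\end{itemize}
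We also have the following.
\begin{itemize}
\item[(c)] Two edges share at most three vertices.
\item[(d)] A vertex of degree four lies in at most two common edges with any other vertex.
\end{itemize}
For (c), replace two edges sharing four vertices by one edge, made of these vertices and a new leaf. This does not increase $\Theta$. Suppose that $u,u'$ violate (d). By (a), both have degree four, with three common edges and distinct fourth edges $y,y'$. By (c), we can replace these five edges by a $5$-subset of $(y\cup y')\setminus\{u,u'\}$. Any transversal of the result extends to $H$ by adding $u$ or $u'$. Since $9n+7m-\psi$ drops by at least $46$, this contradicts minimality.

Let $(e_1,e_2,x,y)$ be a knot. By (c), we may write $x\cap y=\{u,u',q\}$ with $u,u'\in e_1$ and $q\in e_2$. By (d), $u$ and $u'$ have degree three. They become leaves of $e_1$ in $H-q$, so $q$ has degree three by (a).

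Choose a maximal set of knots whose triples $x\cap y$ are pairwise disjoint, say $\mu$ of them. Label their bases by $1$, the edges with at least two leaves by $-4$, and all other edges by $0$. The triple of any knot contains a vertex of a chosen triple, and the knot contains all three edges at that vertex. So this is a $2$-labeling. An exceptional core has $\Theta=0$, so Theorem~\ref{thm:core} gives $\Phi\ge-3$. Put
\[S=43\Theta-44\Phi=\sum_{v}\bigl(79-19\deg v\bigr)-43\psi(H)-44\ell(H).\]
Then $S\le89$, and $S>46$ only if $(\Theta,\Phi)=(-1,-3)$.

Vertices of degree $1,2,3,4$ contribute $60,41,22,3$ to the sum. Let $p$ be the number of edges with a leaf. By (a) and (b), each of them can be assigned $60$ from each of its leaves and $41/2$ from each of its other vertices. After the terms $-43\psi-44\ell$, it retains at least $56$. Each chosen knot retains $66-44$ from its triple. Hence $S>0$ and $S\ge56p+22\mu$. In particular $-3\le\Phi\le\Theta\le-1$, $p\le1$ and $\mu\le4$.

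Put $\Theta_0=\Theta+\psi(H)$, $\Phi_0=\Phi-\ell(H)$, $k=n-3\tau$, and $E=4n-5m=3n_1+2n_2+n_3$. Then $E\ge3\mu+7p$, and direct substitution gives
\[\tau=9\Theta_0-7\Phi_0-32k,\qquad E=\Phi_0-2\Theta_0+15k.\]

Suppose that $p=1$. Then $(\Theta,\Phi)=(-1,-3)$ and $\mu\le1$. If $\psi=2$, then $\tau=30+7\mu-32k$ and $E=15k-5-\mu$. This forces $k=\mu=1$ and $E=9<10$. If $\psi=7$, then $\tau=47+7\mu-32k$, so $k\le1$ and $E=15k-11-\mu<7$. Hence $p=0$.

If $k\ge1$, then $2\le\tau\le12+7\mu-32k$ forces $k=1$ and $\mu=4$. Then $S\ge88$, so $(\Theta,\Phi)=(-1,-3)$ and $E=10<12$. Thus $k\le0$. Now $3\mu\le E\le3-\mu+15k$ gives $k=\mu=0$. The conditions $\tau\ge2$ and $E\ge0$ leave only $(\Theta,\Phi)=(-1,-2)$ and $(-2,-3)$. So $(n,m,\tau)$ is $(15,12,5)$ or $(9,7,3)$.

The first case contradicts Lemma~\ref{lem:15}. In the second, eight vertices have degree four and one has degree three. The seven edges then contain $4\binom52+3\binom42=58$ pairs of vertices of degree four. By (d), they contain at most $2\binom82=56$. This completes the proof.
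\end{proof}

It remains to deduce the two corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:td}]
Choose five neighbors of each vertex of $G$. These sets form a $5$-uniform hypergraph with $n$ edges and at most $n$ vertices, whose transversals are total dominating in $G$. By Theorem~\ref{thm:main}, $\gamma_t(G)\le16n/44=4n/11$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tuza}]
The example in the introduction gives $c_5\ge3/16$. It suffices to prove $3(n+m)\ge16\tau$ for cores. Put $D=3n-5m$. If $D\le0$, then $(9n+7m)/44\le3(n+m)/16$, and Theorem~\ref{thm:main} applies.

Let $D>0$. Since $3(n+m)=D+8m$, we are done if $m\ge2\tau$. Otherwise $m=2\tau-1$ by~\eqref{eq:gallai}, and Theorem~\ref{thm:main} reads $3D\ge22$. So $D\ge8$, and $D+8m\ge16\tau$.
\end{proof}

\end{document}
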